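# Giant atoms beyond the rotating-wave approximation have no excited bound states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within the rotating-wave approximation, a giant atom can trap an excitation and exchange it with a waveguide forever. Simulations and polaron calculations have indicated that these oscillating bound states survive at ultrastrong coupling. We treat the full Hamiltonian on an infinite gapless waveguide and prove that they are transient at every nonzero coupling. The spectrum above the ground-state energy is purely absolutely continuous, and the oscillations die out for every initial state. For all but at most countably many atomic frequencies, the atomic population converges to its ground-state value. The results extend to multilevel emitters and to pairs of giant atoms. The proof rests on causality and needs no small parameter.

## I. Introduction

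A giant atom couples to a waveguide at several distant points, so that its emission interferes with itself after a delay [1]. Guo *et al.* showed within the rotating-wave approximation (RWA) that this interference can produce two bound states in the continuum, whose beating makes the atomic population oscillate indefinitely [2]. Noachtar, Knörzer and Jonsson removed the RWA by combining a chain transformation with matrix-product states [3]. They computed the two lowest eigenstates of a finite system and reported robust oscillating bound states at ultrastrong coupling, for times up to about 18 propagation delays. Terradas-Briansó *et al.* found such states using an approximate, number-conserving polaron Hamiltonian [4], a method recently applied to chiral giant atoms as well [5]. Neither approach decides whether the full Hamiltonian traps excitations. Chang recently excluded interacting two-photon bound states in the continuum for a Kerr mode, but in a number-conserving model, where the one-photon bound states remain [6].

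Rigorous results on the massless spin-boson model do not decide the question either. Instability of excited states [7], relaxation [8] and asymptotic completeness [9] have been proved for small coupling and nonvanishing golden-rule rates. A dark giant atom is designed to violate the second condition, and ultrastrong coupling violates the first. At arbitrary coupling, and given enough infrared regularity, commutator methods exclude singular continuous spectrum but leave excited eigenvalues possible [10]. Ergodicity at arbitrary coupling is known at positive temperature for small tunneling [11].

Here we exclude excited bound states and persistent oscillations at all couplings, and we determine the long-time state of the atom. To our knowledge, this is new even for the ordinary spin-boson model. The idea is that a system which has stopped radiating cannot lose energy by emitting several soft phonons either. Causality extends this prohibition from soft phonons to all frequencies. For an emitter with finitely many levels, it then follows that no local operation can extract energy. This use of analyticity is in the spirit of Aks' theorem that scattering implies particle production [12].

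Section II introduces the model and proves that no energy can be extracted at late times. Section III derives the spectrum and Sec. IV the dynamics. Section V discusses limitations, and two appendices contain technical steps. We set $\hbar=c=1$.

## II. Setup and theoretical framework

*Model.*—We consider an emitter with finitely many levels and the Hamiltonian

$$
H=H_A+H_f+\sum_l D_l\,\phi(g_l),\qquad H_f=\int dk\,|k|\,a_k^\dagger a_k . \tag{1}
$$

Here $H_A$ and the $D_l$ are Hermitian matrices, $a(h)=\int dk\,\overline{h(k)}a_k$, and $\phi(h)=a(h)+a^\dagger(h)$. We write $\omega=|k|$ and assume the following throughout.

- **(A1)** Each $g_l$ is smooth for $k\neq0$, and $\int dk\,(1+1/\omega)|g_l|^2<\infty$.
- **(A2)** The spectral density matrix $J_{lm}(\omega)=\sum_{k=\pm\omega}\overline{g_l(k)}g_m(k)$ is invertible on some interval $0<\omega<\omega_c$, however short.
- **(A3)** The $D_l$ commute with each other, and $H_A$ and the $D_l$ have no nontrivial common invariant subspace.

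*Giant atoms.*—The infinite-waveguide limit of the model of Ref. [3] has $H_A=\Omega\sigma_z/2$, $D=\sigma_x$ and

$$
g(k)=i\lambda\sqrt{\frac{|k|}{4\pi}}\,\tilde f(k),\qquad \tilde f(k)=e^{-k^2d^2/4}\sum_j e^{-ikx_j}, \tag{2}
$$

for Gaussian coupling points of width $d$ at positions $x_j$. Since $\tilde f(0)\ne0$, the assumptions hold for every geometry and all $\lambda\neq0$, $\Omega\neq0$. For three points spaced by $\tau$,

$$
J(\omega)=\frac{\lambda^2\omega}{2\pi}e^{-\omega^2d^2/2}(1+2\cos\omega\tau)^2,
$$

and we may take $\omega_c=2\pi/3\tau$.

Lorentzian profiles also qualify. So does a multilevel atom with nondegenerate levels that are connected through the matrix elements of $D$. For two two-level atoms with the same profile, displaced by $\tau_s\ne0$,

$$
\det J=(\lambda_1\lambda_2\omega/2\pi)^2|\tilde f(\omega)|^4\sin^2\omega\tau_s .
$$

The braided pair of Ref. [3] is therefore covered too.

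*Notation.*—The standard bounds

$$
\|a(h)\Psi\|\le\|h/\sqrt\omega\|\,\|H_f^{1/2}\Psi\|,\qquad 
\|a^\dagger(h)\Psi\|^2=\|a(h)\Psi\|^2+\|h\|^2\|\Psi\|^2 \tag{3}
$$

imply that $H$ is self-adjoint on the domain of $H_f$ and that $E_0=\inf\operatorname{spec}H$ is finite. On the form domain $Q$, the norm $\|\Psi\|_Q=\|(H-E_0+1)^{1/2}\Psi\|$ is equivalent to $\|(H_f+1)^{1/2}\Psi\|$. In particular, atomic matrices act boundedly on $Q$.

We denote the spectral projections of $H$ by $P(\cdot)$ and put $P_\Lambda=P(H\le\Lambda)$. The vectors of bounded energy form the dense space $\mathcal D=\bigcup_\Lambda\operatorname{Ran}P_\Lambda$. The singular subspace $\mathcal H_s$ is the orthogonal complement of the absolutely continuous subspace, so it contains all eigenvectors. We write $\Psi_t=e^{-iHt}\Psi$, $X(t)=e^{iHt}Xe^{-iHt}$ and $\langle X\rangle_t=\langle\Psi_t,X\Psi_t\rangle$.

Let $\mathcal S=C_c^\infty(\mathbb R\setminus\{0\})$ and $W(h)=e^{i\phi(h)}$. We call two kinds of operators *local*:

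- products $M\otimes W(h)$, with $M$ an atomic matrix and $h\in\mathcal S$;
- compact operators on the atom and finitely many modes from $\mathcal S$, tensored with the identity on the remaining modes.

*Energy transfer.*—A *filter* is a function $\chi$ whose transform $\hat\chi(\nu)=\int dt\,\chi(t)e^{i\nu t}$ is smooth and compactly supported. Put

$$
X[\chi]=\int dt\,\chi(t)X(t).
$$

The *transfer* of $X$, or its Arveson spectrum, is the smallest closed set $S$ such that $X[\chi]=0$ whenever $\operatorname{supp}\hat\chi$ avoids $S$. We use three standard facts [13]:

- The transfers of $X[\chi]$ and $X-X[\chi]$ lie in $S\cap\operatorname{supp}\hat\chi$ and $S\cap\operatorname{supp}(1-\hat\chi)$, respectively.
- The transfer of a product lies in the closure of the sum of the transfers.
- $X$ maps $\operatorname{Ran}P(I)$ into $\operatorname{Ran}P(\overline{I+S})$.

These facts apply to the field operators below, which become bounded when powers of $H-E_0+1$ are inserted.

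*Null operators.*—Let $X$ be bounded on each $\operatorname{Ran}P_\Lambda$. We call $X$ *null* if

$$
\lim_{t\to+\infty}\|X\Psi_t\|=0\ \text{ for all }\Psi\in\mathcal D,\qquad 
X\Psi=0\ \text{ for all }\Psi\in\mathcal D\cap\mathcal H_s .
$$

Null operators form a linear space. It is closed under convergence in the seminorms $\|XP_\Lambda\|$, under time translation and, by dominated convergence, under filtering. If $X$ is null, so is $YX$ for bounded $Y$. If $X$ also has compact transfer, it suffices that $Y$ be bounded on each $\operatorname{Ran}P_\Lambda$.

We call $X$ *silent* on an open set $U$ if $X[\chi]$ is null whenever $\operatorname{supp}\hat\chi\subset U$. By a partition of unity, it suffices to check this near each point of $U$.

*Input and output fields.*—For $h\in\mathcal S$, put $h_t=e^{-i\omega t}h$ and $\kappa_l(t)=\langle h_t,g_l\rangle$. By (A1), $\kappa_l$ is a Schwartz function. The Heisenberg equation gives

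$$
e^{iHt}a(h_t)e^{-iHt}=a(h)-i\sum_l\int_0^t ds\,\kappa_l(s)D_l(s). \tag{4}
$$

The limits $t\to\pm\infty$ define the usual output and input fields $a_\pm(h)$ [14]. Each inherits the canonical commutation relations and obeys $e^{iHt}a_\pm(h)e^{-iHt}=a_\pm(e^{i\omega t}h)$. Hence the transfer of $a_\pm(h)$ lies in $\{-|k|:k\in\operatorname{supp}h\}$.

**Lemma 1.** *The operators $a_\pm(h)$ are null.*

This expresses that a state of finite energy cannot emit or absorb at a steady rate forever. The proof is in App. A.

Let $G=(-\omega_c,0)$. For $h(k)=\sum_pc_p(|k|)g_p(k)$ we have $\hat\kappa_m(-\omega)=2\pi\sum_p\overline{c_p(\omega)}J_{pm}(\omega)$. Given an index $l$ and a filter $\kappa$ with $\operatorname{supp}\hat\kappa\subset G$, assumption (A2) thus provides $h\in\mathcal S$ such that

$$
\kappa_m=\delta_{lm}\kappa,\qquad a_+(h)-a_-(h)=-iD_l[\kappa], \tag{5}
$$

and the transfer of $a_\pm(h)$ lies in $\operatorname{supp}\hat\kappa$. By Lemma 1, **each $D_l$ is silent on $G$**.

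*Causality.*—The left side of Eq. (4) commutes with $D_m(t)$. For any polynomial $A$ in finitely many operators $D_m(t_j)$, it follows that, on $Q$,

$$
[a_\pm(h),A]=-i\sum_l\int ds\,\kappa_l(s)\,\partial^\pm_{l,s}A . \tag{6}
$$

Here $\partial^\pm_{l,s}$ acts on the factors of $A$ by the product rule, with

$$
\partial^\pm_{l,s}D_m(t)=\pm\theta\big(\pm(s-t)\big)\,[D_l(s),D_m(t)].
$$

Thus $\partial^+_{l,s}A$ vanishes for $s<\min t_j$, and $\partial^-_{l,s}A$ vanishes for $s>\max t_j$. For $s\notin\{t_j\}$,

$$
\partial^+_{l,s}A-\partial^-_{l,s}A=[D_l(s),A]. \tag{7}
$$

**Lemma 2.** *If such a polynomial $A$ is silent on $U$, then $[D_l(s),A]$ is silent on $U+G$ for all $l$ and $s$.*

*Proof.* Fix $\nu_1\in U$ and $\nu_2\in G$. Choose $\eta>0$ such that $[\nu_1-3\eta,\nu_1+3\eta]\subset U$ and $I=(\nu_2-\eta,\nu_2+\eta)\subset G$. Take three filters:

- $\hat\chi_1$ is supported in $U$ and equals one on $[\nu_1-2\eta,\nu_1+2\eta]$;
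- $\hat\kappa$ is supported in $I$;
- $\hat\chi$ is supported in $\nu_1+I$.

Choose $h$ as in Eq. (5). Both $A[\chi_1]$ and $a_\pm(h)$ are null and have compact transfer, so their commutator is null. The transfer of $[a_\pm(h),A-A[\chi_1]]$ avoids $\nu_1+I$, so filtering with $\chi$ removes this remainder. By Eq. (6),

$$
\int ds\,\kappa(s)F_\pm(s)\ \text{ is null},\qquad F_\pm(s):=(\partial^\pm_{l,s}A)[\chi]. \tag{8}
$$

The functions $F_\pm$ are bounded, supported on half-lines, and norm continuous away from the $t_j$.

Let $\ell$ be a bounded linear functional on the bounded operators that vanishes on the null ones. Since $\kappa$ is arbitrary, Eq. (8) says that the Fourier transform of $\ell(F_\pm(s))$ vanishes on an interval. Because of the half-line support, this transform is the distributional boundary value of a function analytic in a half-plane. Such a function vanishes identically if its boundary value vanishes on an interval [15]. Hence $\ell(F_\pm(s))=0$ for $s\notin\{t_j\}$.

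The bounded null operators form a norm-closed subspace, so the Hahn–Banach theorem shows that $F_\pm(s)$ is null for these $s$. By Eq. (7) and norm continuity in $s$, the operator $[D_l(s),A][\chi]$ is null for every $s$. ∎

*Finitely many levels.*—By induction, every nested commutator

$$
[D_{l_1}(t_1),[D_{l_2}(t_2),\dots,D_{l_n}(t_n)]\dots] \tag{9}
$$

with $n$ entries is silent on $(-n\omega_c,0)$. For a finite-level emitter, short commutators can be rewritten as arbitrarily long ones.

**Lemma 3.** *Every operator (9), including the case $n=1$, is silent on $(-\infty,0)$.*

*Proof.* The map $\operatorname{ad}=[D_l(t),\,\cdot\,]$ is diagonalizable with finitely many eigenvalues, the differences of those of $D_l$. By interpolation, for each $m\ge1$ there is a polynomial $q_m$ with

$$
\operatorname{ad}=\operatorname{ad}^m q_m(\operatorname{ad}). \tag{10}
$$

For $D=\sigma_x$, for example, $\operatorname{ad}^3=4\operatorname{ad}$. If $n\ge2$, apply Eq. (10) to the outermost commutator of (9). This shows silence on $(-m\omega_c,0)$ for every $m$.

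For $n=1$, take $t=0$ and consider the matrix $Y=\dot D_l(0)=i[H_A,D_l]$, where we used that the $D_l$ commute. It lies in the range of $\operatorname{ad}$, so

$$
Y=\operatorname{ad}\,q_2(\operatorname{ad})\,Y .
$$

Replace $Y$ on the right by $Y_u=(D_l(u)-D_l)/u=u^{-1}\int_0^u dt\,Y(t)$. The result is a combination of operators (9) with $n\ge2$, and is silent on $(-\infty,0)$.

By Eq. (3), $[H,Y]$ is bounded from $Q$ to the Hilbert space. Therefore $\|(Y_u-Y)\Psi\|\le C|u|\|\Psi\|_Q$. As $D_l$ is bounded on $Q$, we can let $u\to0$ in every seminorm, and $Y$ is silent on $(-\infty,0)$. Finally, for $\operatorname{supp}\hat\chi\subset(-\infty,0)$, integration by parts gives $D_l[\chi]=Y[\rho]$ with $\hat\rho(\nu)=\hat\chi(\nu)/(i\nu)$. ∎

*Passivity.*—We call $X$ *passive* if $P(H\le E-\delta)\,X\,P(H\ge E)$ is null for all $E$ and all $\delta>0$. A passive operator cannot lower the energy at late times. Null operators are passive.

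**Proposition.** *Every local operator is passive.*

*Proof.* Let $\mathcal L$ be the span of the integrals of the operators (9) against finite complex measures in $(t_1,\dots,t_n)$. By Lemma 3, its elements are silent on $(-\infty,0)$. The space $\mathcal L$ is closed under adjoints and filtering. By the Jacobi identity and Eq. (6), it is also closed under commutators with itself, with $a_-(h)$ and with $a_-^\dagger(h)$.

Let $\mathfrak g$ be spanned by the identity, all $a_-(h)$ and $a_-^\dagger(h)$, and the elements of $\mathcal L$ with compact transfer. This is a Lie algebra of operators on $\mathcal D$. For any $\varepsilon>0$, each $X\in\mathfrak g$ splits within $\mathfrak g$ as

$$
X=X^-+X^+,\qquad X^-\text{ null},\qquad X^+\text{ with transfer in }[-\varepsilon,\infty).
$$

Indeed, $a_-(h)$ is null and $a_-^\dagger(h)$ has positive transfer. For $X\in\mathcal L$, take $X^-=X[\chi]$, with $\hat\chi$ supported in $(-\infty,0)$ and equal to one near the part of the transfer below $-\varepsilon$.

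We show by induction on $n$ that products of $n$ elements of $\mathfrak g$ are passive. The case $n=0$ is trivial. Given $\delta$, take $\varepsilon=\delta/2n$ and write

$$
X_1\cdots X_n=X_1^+\cdots X_n^++\sum_{j=1}^n X_1^+\cdots X_{j-1}^+X_j^-X_{j+1}\cdots X_n .
$$

The first term lowers the energy by at most $\delta/2$, so it vanishes between the two projections. In each other term, commute $X_j^-$ to the right end, where it makes the product null. The commutators produced are products of $n-1$ elements of $\mathfrak g$, which are passive by induction.

Passivity survives limits in the seminorms $\|XP_\Lambda\|$. Appendix B shows that every local operator is such a limit of polynomials in $\mathfrak g$. ∎

## III. Spectrum and eigenstates

*Eigenenergies.*—The Proposition determines the spectrum at every coupling strength.

**Theorem 1.** *The spectrum of $H$ is $[E_0,\infty)$, and it is purely absolutely continuous on $(E_0,\infty)$. In particular, every normalizable eigenstate is a ground state.*

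*Proof.* Suppose there is singular spectrum above $E_0$. Then there is a nonzero $\Psi\in\mathcal D\cap\mathcal H_s$ with $\Psi=P(H\ge E)\Psi$ for some $E>E_0$. Take $0<\delta<E-E_0$. By the Proposition,

$$
P(H\le E-\delta)\,(M\otimes W(h))\Psi=0
$$

for all $M$ and all $h\in\mathcal S$. The operators $M\otimes W(h)$ span a $*$-algebra, which is irreducible because the Fock representation is. The vectors $(M\otimes W(h))\Psi$ therefore span a dense subspace. This forces $P(H\le E-\delta)=0$, contradicting the definition of $E_0$.

To see that the spectrum has no gaps, apply $a_-^\dagger(h)$ to a vector with energy close to $E_0$, with $h$ concentrated near $k=\omega$. The result is nonzero by the commutation relations, and its energy is close to $E_0+\omega$. ∎

The theorem does not assume that a normalizable ground state exists. It thus applies on both sides of the localization transition discussed in Ref. [4].

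*Role of the assumptions.*—The RWA interaction can be written as $\tfrac12[\sigma_x\phi(g)+\sigma_y\phi(-ig)]$. Its coupling matrices do not commute and its matrix $J$ has rank one, so the bound states of Ref. [2] are consistent with Theorem 1.

Assumption (A2) cannot simply be dropped. Two identical atoms with the same coupling points violate it, and their singlet state times the vacuum is an excited eigenstate. A harmonic emitter is also outside the theorem, since Eq. (10) fails for a position operator.

## IV. Decay of oscillating bound states

The absence of excited eigenstates does not by itself imply that expectation values settle down, as stressed in Ref. [8]. We obtain the dynamics directly from passivity.

*Oscillations.*—The variation of a local observable over any time window of fixed length tends to zero.

**Theorem 2.** *For every normalized initial state, every local operator $O$ and every $T>0$,*

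$$
\lim_{t\to\infty}\ \sup_{|s|\le T}\big|\langle O\rangle_{t+s}-\langle O\rangle_t\big|=0 . \tag{11}
$$

*Proof.* Since $O$ is bounded, we may assume $\Psi\in\mathcal D$. Split it into finitely many components $\Psi^j=P\big(j\delta\le H<(j+1)\delta\big)\Psi$. Both $O$ and $O^\dagger$ are passive, so $\langle\Psi^i_t,O\Psi^j_t\rangle\to0$ whenever $|i-j|\ge2$.

For $|i-j|\le1$, the energies of $\Psi^j$ and $\Psi^i$ lie within $\delta$ and $2\delta$ of $j\delta$, respectively. Under $t\to t+s$, the matrix element therefore changes by at most $3\delta|s|\,\|O\|\|\Psi^i\|\|\Psi^j\|$. Summing shows that the limit superior in Eq. (11) is at most $9\delta T\|O\|$. Now let $\delta\to0$. ∎

In particular, the population $p_e(t)$ of an initially excited giant atom cannot oscillate persistently, whatever the values of $\lambda\ne0$, $\Omega\ne0$ and $\tau$.

*Relaxation.*—We next identify the limiting value. For a Hermitian atomic matrix $M$, let $E(x)=\inf\operatorname{spec}(H+xM)$. This function is concave, so its one-sided derivatives exist.

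**Theorem 3.** *For every normalized initial state,*

$$
E'(0^+)\le\liminf_{t\to\infty}\langle M\rangle_t\le\limsup_{t\to\infty}\langle M\rangle_t\le E'(0^-). \tag{12}
$$

*For the two-level giant atom (2), fix the geometry and any $\lambda\neq0$. Then, for all but at most countably many $\Omega$ and for every initial state,*

$$
\lim_{t\to\infty}p_e(t)=\frac12+\frac{\partial E_0}{\partial\Omega}. \tag{13}
$$

*Proof.* We reset the atom and finitely many modes to their ground state and compare energies. This adapts a standard argument for ground states of spin systems [16]. Again we may assume $\Psi\in\mathcal D$.

*Step 1: a finite subsystem.* Fix a small $\eta>0$. On each bin $(1+\eta)^m\le|k|<(1+\eta)^{m+1}$, $m\in\mathbb Z$, replace the mode frequency by $(1+\eta)^m$. Replace $g_l$ by some $\tilde g_l\in\mathcal S$ that vanishes near the bin edges and satisfies $\|(g_l-\tilde g_l)/\sqrt\omega\|\le\eta$. By Eq. (3), the resulting Hamiltonian obeys

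$$
\pm(H-\tilde H)\le C\eta\,(H-E_0+1) \tag{14}
$$

as quadratic forms, with $C$ independent of $\eta$.

The restrictions of the $\tilde g_l$ to the bins span finitely many modes in $\mathcal S$, and each restriction has a sharp modified frequency. Hence $\tilde H=H_S+H_R$, where $H_S$ acts on the atom and these modes and $H_R\ge0$ is the free Hamiltonian of the rest. The operator $H_S$ has an eigenbasis $|j\rangle$ with energies $e_0\le e_1\le\dots\to\infty$. By Eq. (14), $e_0=E_0+O(\eta)$. Time evolution below always refers to the exact $H$.

*Step 2: the reset cannot lower the energy.* The operators $K_j=|0\rangle\langle j|\otimes1$ are local and satisfy $\sum_jK_j^\dagger K_j=1$. The energy distributions before and after the reset are

$$
\mu(I)=\|P(I)\Psi\|^2,\qquad\mu_t(I)=\sum_j\|P(I)K_j\Psi_t\|^2 .
$$

Put $\Phi=P(H\ge E)\Psi$. By passivity, each term of $\sum_j\|P(H\le E-\delta)K_j\Phi_t\|^2$ tends to zero. For large $n$, the terms with $j>n$ add up to at most

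$$
\frac{\langle\Phi_t,(H_S-e_0)\Phi_t\rangle}{e_n-e_0}.
$$

By Eq. (14), this tends to zero as $n\to\infty$, uniformly in $t$. The whole sum therefore vanishes as $t\to\infty$. The triangle inequality gives

$$
\limsup_{t\to\infty}\mu_t\big((-\infty,E-\delta]\big)\le\|\Psi-\Phi\|^2=\mu\big((-\infty,E)\big).
$$

The mean energy after the reset is $\mathcal E_t=E_0+\int_{E_0}^\infty dE\,\mu_t\big((E,\infty)\big)$. Fatou's lemma, followed by $\delta\to0$, yields

$$
\liminf_{t\to\infty}\mathcal E_t\ge\langle H\rangle_0 . \tag{15}
$$

*Step 3: comparison.* After the reset, the mean of $\tilde H$ is $e_0+\langle H_R\rangle_t\le\langle\tilde H\rangle_t$. Equation (14) thus bounds $\mathcal E_t$ uniformly in $t$ and in small $\eta$. Applying it before and after the reset gives

$$
\mathcal E_t=\langle H\rangle_0-\big(\langle H_S\rangle_t-e_0\big)+O(\eta),
$$

uniformly in $t$. With Eq. (15), we obtain $\limsup_t\langle H_S\rangle_t\le E_0+O(\eta)$.

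For fixed $x$, the estimate (14) also holds for $H+xM$, so $H_S+xM\ge E(x)-O(\eta)$. Subtracting and letting $\eta\to0$ gives

$$
\liminf_{t\to\infty}\,x\langle M\rangle_t\ge E(x)-E(0).
$$

Dividing by $x$ and letting $x\to0^\pm$ proves Eq. (12).

For $M=|e\rangle\langle e|$ we have $E(x)=E_0(\Omega+x)+x/2$. The concave function $E_0(\Omega)$ is differentiable outside a countable set, which proves Eq. (13). ∎

The right side of Eq. (13) is the Hellmann–Feynman expression for the ground-state population. The static problem treated in Ref. [3], taken to infinite length, thus also fixes the endpoint of the dynamics.

*Comparison with simulations.*—Our theorems give no decay rate. They are compatible with the data of Ref. [3], and show that the oscillations seen there are a transient.

A formal calculation, which is not part of the proofs, indicates why the transient can be long. For a weakly coupled atom tuned to a zero of $J$, the leading open channel is $|e\rangle\to|g\rangle$ with three emitted phonons. Summing the six orderings of the third-order amplitude gives

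$$
\Gamma_3=\frac{16\pi\Omega^2}{3}\int\prod_{i=1}^3\frac{J(\omega_i)\,d\omega_i}{(\Omega-\omega_i)^2}\ \delta\Big(\Omega-\sum_i\omega_i\Big).
$$

This rate is of order $\lambda^6$. It requires a counter-rotating step, and isolated zeros of $J$ cannot cancel it.

## V. Conclusions & Outlook

We have shown that a finite-level giant atom, or a pair of them, satisfying (A1)–(A3) has no excited bound states and no persistent oscillations. This holds from weak to deep-strong coupling and for every initial state. The permanent trapping found with the RWA and with number-conserving polaron Hamiltonians is therefore a feature of those approximations.

Several questions remain open. We have not bounded the lifetime of the oscillations or proved asymptotic completeness. We have also not shown that the exceptional set in Theorem 3 is empty, although Theorems 1 and 2 have no such exceptions. Gapped waveguides and couplings that are not square integrable, such as pointlike ones, lie outside our assumptions. So do three or more independently coupled atoms, since a waveguide with two propagation directions has $\operatorname{rank}J\le2$. Whether larger arrays of separated atoms can have exact dark states beyond the RWA is a natural next question.

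## Appendix A: Asymptotic fields are null

Fix $\Psi\in\mathcal D$ and $\varepsilon>0$. Let $h^1,\dots,h^n\in\mathcal S$ be orthonormal and supported in $|k|>\varepsilon$. Their free evolutions have the same properties, so

$$
\sum_j\|a_\pm(h^j)\Psi\|^2=\lim_{t\to\pm\infty}\sum_j\|a(h^j_t)\Psi_t\|^2\le\frac1\varepsilon\sup_t\langle H_f\rangle_t\le\frac C\varepsilon\|\Psi\|_Q^2 .
$$

The map $\bar h\mapsto a_\pm(h)\Psi$ is thus Hilbert–Schmidt on $L^2(|k|>\varepsilon)$. It has a vector-valued kernel $\psi_\pm(k)$ with $\int dk\,\|\psi_\pm(k)\|^2\le C\|\Psi\|_Q^2/\varepsilon$. For $h$ supported in $|k|>\varepsilon$,

$$
\|a_\pm(h)\Psi_t\|=\Big\|\int dk\,\overline{h(k)}\,e^{-i|k|t}\psi_\pm(k)\Big\| .
$$

This tends to zero by the Riemann–Lebesgue lemma, which is the first condition for being null.

Plancherel's theorem, applied separately to $k>0$ and $k<0$, gives $\int dt\,\|a_\pm(h)\Psi_t\|^2\le C_h\|\Psi\|_Q^2$. The bounded operator $B=a_\pm(h)P_\Lambda$ therefore satisfies $\int dt\,\|B\Psi_t\|^2\le C\|\Psi\|^2$ for all $\Psi$. By Kato's theorem on smooth operators [17], the range of $B^\dagger$ then lies in the absolutely continuous subspace. Hence $B$ vanishes on $\mathcal H_s$, which proves Lemma 1.

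## Appendix B: Approximation of local operators

Let $\mathcal B$ be the closure of the polynomials in $\mathfrak g$ in the seminorms $\|XP_\Lambda\|$. We show that it contains all local operators.

*General properties.*—A polynomial $Z$ in $\mathfrak g$ has compact transfer, so $ZP_\Lambda=P_{\Lambda'}ZP_\Lambda$ for some $\Lambda'$. This has two consequences.

1. If $X,Y\in\mathcal B$ and $X$ is bounded, then $XY\in\mathcal B$. To see this, first approximate $YP_\Lambda$ by $ZP_\Lambda$, and then approximate $XP_{\Lambda'}$.
2. For $X\in\mathcal B$, the map $t\mapsto X(t)P_\Lambda$ is norm continuous.

The space $\mathcal B$ is also invariant under time translation, since $\mathfrak g$ is.

*Coupling operators.*—The derivative of $D_l(t)$ is bounded, so $D_l(t)$ is a norm limit of its filtered versions. Thus $\mathcal B$ contains the norm-closed unital algebra $\mathcal A$ generated by all $D_l(t)$.

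*Fields.*—Put $\phi_-(h)=a_-(h)+a_-^\dagger(h)\in\mathfrak g$. By Eq. (4), $\phi(h)-\phi_-(h)\in\mathcal A$, so $\phi(h)\in\mathcal B$ for $h\in\mathcal S$. Equation (3) and (A1) then give $\phi(g_l)\in\mathcal B$.

*Weyl operators.*—Each application of $\phi_-(h)$ raises the energy by a bounded amount, and $\|\phi_-(h)P_\Lambda\|\le C(\Lambda-E_0+1)^{1/2}$. Hence $\|\phi_-(h)^nP_\Lambda\|\le C_\Lambda^n\sqrt{n!}$. The exponential series converges in each seminorm, so $e^{i\phi_-(h)}\in\mathcal B$.

From $[\phi(g),W(h)]=2\operatorname{Im}\langle h,g\rangle\,W(h)$ we obtain

$$
e^{iHt}W(h_t)e^{-iHt}=W(h)V_t,\qquad 
\dot V_t=2iV_t\sum_l\operatorname{Im}\kappa_l(t)\,D_l(t),\qquad V_0=1 .
$$

Since the $\kappa_l$ are integrable, $V_t$ converges in norm to a unitary $V\in\mathcal A$ as $t\to-\infty$. The left side converges to $e^{i\phi_-(h)}$ by Eq. (4). Therefore $W(h)=e^{i\phi_-(h)}V^\dagger\in\mathcal B$.

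*Atomic matrices.*—The matrices in $\mathcal B$ form a unital algebra $\mathfrak m$ containing the $D_l$. For $M\in\mathfrak m$,

$$
[H,M]=[H_A,M]+\sum_l[D_l,M]\,\phi(g_l).
$$

The sum belongs to $\mathcal B$ by property 1. The first term is a matrix, and every matrix $N$ satisfies $\|(N(t)-N)P_\Lambda\|\le C_\Lambda|t|$ by Eq. (3). With property 2, this shows that $t\mapsto[H,M](t)P_\Lambda$ is norm continuous. Consequently $(M(t)-M)/t\to i[H,M]$ in each seminorm. It follows that $[H,M]\in\mathcal B$, and then that $[H_A,M]\in\mathfrak m$.

Thus $\mathfrak m$ contains the unital $*$-algebra $\mathfrak m_0$ generated by all $e^{iH_At}D_le^{-iH_At}$. The free atomic evolution permutes the finitely many minimal central projections of $\mathfrak m_0$ continuously, and so fixes them. They commute with $H_A$ and the $D_l$, and are trivial by (A3). Hence $\mathfrak m_0=\mathrm{Mat}_p\otimes1_q$ in a suitable basis.

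Every derivation of $\mathrm{Mat}_p$ is inner, so $H_A=H_1\otimes1+1\otimes H_2$. Any eigenvector $v$ of $H_2$ gives a common invariant subspace $\mathbb C^p\otimes v$, and (A3) forces $q=1$. All matrices, and therefore all $M\otimes W(h)$, lie in $\mathcal B$.

*Compact operators.*—Let $\mathfrak h_0\subset\mathcal S$ be finite dimensional. Every compact operator on its Fock space is a norm limit of Weyl transforms $\int_{\mathfrak h_0}dh\,F(h)W(h)$ with integrable $F$. The Weyl relations and $\|(W(h)-1)P_\Lambda\|\le\|\phi(h)P_\Lambda\|$ show that $h\mapsto W(h)P_\Lambda$ is norm continuous on $\mathfrak h_0$. These integrals therefore lie in $\mathcal B$, as do their products with atomic matrices. This completes the proof of the Proposition.

## References

1. G. Andersson, B. Suri, L. Guo, T. Aref and P. Delsing, Nat. Phys. **15**, 1123 (2019).
2. L. Guo, A. F. Kockum, F. Marquardt and G. Johansson, Phys. Rev. Research **2**, 043014 (2020).
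3. D. D. Noachtar, J. Knörzer and R. H. Jonsson, *Non-perturbative treatment of giant atoms using chain transformations*, arXiv:2201.11544.
4. S. Terradas-Briansó, C. A. González-Gutiérrez, F. Nori, L. Martín-Moreno and D. Zueco, *Ultrastrong waveguide QED with giant atoms*, arXiv:2205.07915.
5. G. Musolino, D. Lamberto, S. Savasta and F. Roccati, arXiv:2611.07036.
6. Y. Chang, arXiv:2608.16527.
7. V. Bach, J. Fröhlich and I. M. Sigal, Adv. Math. **137**, 299 (1998).
8. W. De Roeck and A. Kupiainen, *Approach to ground state and time-independent photon bound for massless spin-boson models*, arXiv:1109.5582.
9. W. De Roeck, M. Griesemer and A. Kupiainen, arXiv:1301.2357.
10. V. Georgescu, C. Gérard and J. S. Møller, Commun. Math. Phys. **249**, 29 (2004); J. S. Møller, arXiv:1210.7500.
11. M. Könenberg, M. Merkli and H. Song, Commun. Math. Phys. **336**, 261 (2015).
12. S. Ø. Aks, J. Math. Phys. **6**, 516 (1965).
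13. W. Arveson, J. Funct. Anal. **15**, 217 (1974); O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1*, Sec. 3.2.3.
14. R. Høegh-Krohn, J. Math. Phys. **9**, 2075 (1968); J. Dereziński and C. Gérard, Ann. Henri Poincaré **5**, 523 (2004).
15. R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Theorem 2-17.
16. O. Bratteli, A. Kishimoto and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).
17. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Theorem XIII.23.
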